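# Exact bounds on the coherence, density and correlations of Rydberg excitations in dissipative atomic ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive non-perturbative bounds for resonantly driven, interacting Rydberg atoms with decay rate $\Gamma_r$ and dephasing rate $\Gamma_z$. They hold for any number of atoms and any driving strength. We prove that the quantum coherence of the steady state is at most a fraction $\Gamma_r/(\Gamma_r+4\Gamma_z)$ of the entropy of its excitation configurations, and that this fraction is optimal. For power-law interactions we determine the density of excitations up to constant factors, both in the steady state and averaged over any time scale. The result contains the known coherent and incoherent scaling laws as limits. Throughout the blockade regime, the local excitation statistics is shown to be sub-Poissonian.

---

The van der Waals (vdW) shift produced by one Rydberg atom can detune its neighbors from a resonant laser over several micrometers [1,2]. Because of this blockade, the number of excitations in a dense gas grows much more slowly than the number of atoms [3], and the excitations become spatially ordered [4]. Experiments often last long enough for decay and dephasing to affect both phenomena.

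Petrosyan [5] simulated this situation with quantum trajectories for up to 45 atoms in two dimensions. He found that within several $\mu$s the ensemble comes close to a steady state which is nearly diagonal in the basis of ground and Rydberg states, yet has strongly sub-Poissonian excitation statistics. Simulations of disordered clouds show the same narrowing of the statistics by dephasing [6].

For larger systems, the available results rest on approximations. Strong dephasing is treated with classical rate equations [7–9]. A mean-field argument applied to them predicts a power-law growth of the excitation density in time [9]. For unitary dynamics, mean-field and scaling arguments predict a power law in the Rabi frequency [10]. The intermediate regime has been studied by simulating small systems [11], by variational methods [12], and in the truncated Wigner approximation, which fails for strong blockade [13]. The steady state is known exactly for uniform all-to-all interactions [14]. To our knowledge, neither scaling law has been proved for the quantum model.

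This paper treats the master equation of Ref. [5] without approximation. We first prove an optimal bound on the coherence of the many-body state, Eq. (8). We then derive upper and lower bounds on the excitation probability in any geometry, Eqs. (18), (19) and (21). For power-law potentials they match up to constants, which gives the scaling law (24) and the sub-Poissonian bound (27).

Our starting point is that a Hamiltonian cannot change the spectrum of the density operator. This fact has been used to characterize stabilizable states [15], and related entropy arguments have recently constrained steady-state magic and condensation [16].

We consider $N$ two-level atoms at fixed positions $\mathbf x_j$ and set $\hbar=1$. Let $\sigma_j=|g\rangle_j\langle r|$, $n_j=\sigma_j^\dagger\sigma_j$ and $Z_j=2n_j-1$. The Hamiltonian is

$$
H=-\Omega\sum_j(\sigma_j+\sigma_j^\dagger)+V,\qquad V=\sum_{j<k}\Delta_{jk}n_jn_k, \tag{1}
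$$

with $\Omega>0$ and $\Delta_{jk}=\Delta_{kj}\ge0$. The density operator obeys $\partial_t\rho=\mathcal L\rho=-i[H,\rho]+\mathcal L_r\rho+\mathcal L_z\rho$, where

$$
\mathcal L_r\rho=\Gamma_r\sum_j\Big(\sigma_j\rho\sigma_j^\dagger-\tfrac12\{n_j,\rho\}\Big),\qquad
\mathcal L_z\rho=\Gamma_z\sum_j(Z_j\rho Z_j-\rho). \tag{2}
$$

In a product of operators of different atoms, the relaxations damp each factor $n_j$ at rate $\Gamma_r$ and each factor $\sigma_j$ at rate $\gamma_{rg}=\frac12\Gamma_r+2\Gamma_z$.

The atoms start in $|G\rangle=|g\cdots g\rangle$. We describe the evolution on a time scale $\tau$ by the average

$$
\bar\rho=\frac1\tau\int_0^\infty dt\,e^{-t/\tau}\rho(t), \tag{3}
$$

which is the state prepared by pulses of exponentially distributed duration. An overbar always denotes this average, and $\langle O\rangle=\mathrm{tr}(O\bar\rho)$. Integration by parts gives, for any operator $O$,

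$$
\langle\mathcal L^\dagger O\rangle=\big(\langle O\rangle-\langle G|O|G\rangle\big)/\tau. \tag{4}
$$

For $\Gamma_r>0$ we include the limit $\tau=\infty$, in which $\bar\rho$ is the steady state. This state is unique. Indeed, two different stationary states would yield two with orthogonal supports, whereas any stationary support is invariant under all $\sigma_j$ and so contains $|G\rangle$.

The rates will enter through

$$
\kappa=\Gamma_r+\frac1\tau,\qquad \gamma=\frac\kappa2+2\Gamma_z,\qquad
\eta=\frac{\kappa}{\kappa+4\Gamma_z},\qquad w=2\Omega\sqrt{\frac\gamma\kappa}=\Omega\sqrt{\frac2\eta}. \tag{5}
$$

For $\tau=\infty$ we have $\gamma=\gamma_{rg}$, and $w$ is the excitation linewidth of Ref. [5].

The number of excitations is $n_R=\sum_jn_j$, and the excited fraction is $f=\langle n_R\rangle/N$. Note that $f>0$, because $\bar\rho=|G\rangle\langle G|$ violates Eq. (4) for $O=\sigma_j$. The Mandel parameter is $Q=\mathrm{Var}(n_R)/\langle n_R\rangle-1$.

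Let $\rho_{\rm cl}$ be the diagonal part of $\rho$ in the $\{|g\rangle,|r\rangle\}$ basis, and let $S(\rho)=-\mathrm{tr}\,\rho\ln\rho$. We measure coherence by the relative entropy [17]

$$
\mathcal C(\rho)=S(\rho\|\rho_{\rm cl})=S(\rho_{\rm cl})-S(\rho). \tag{6}
$$

It is convex in $\rho$. Since $\rho_{\rm cl}$ is a mixture of product states, $\mathcal C$ is also an upper bound on the relative entropy of entanglement. We use the standard entropy inequalities [18] freely.

We begin with a fully blockaded volume [8,19], which serves as a benchmark. It holds at most one excitation, and the field couples $|G\rangle$ to the symmetric singly excited state with strength $\sqrt N\Omega$. Let $q$ be the population of that state and $P$ the total excitation probability. In the steady state the excitation current is $J=2N\Omega^2(1-P-q)/\gamma$. The equations for $P$ and $q$ read $J=\Gamma_rP$ and $J=\Gamma_rq+4\Gamma_z(q-P/N)$. Hence

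$$
\frac qP=\eta+\frac{1-\eta}N,\qquad
-Q=P=\Big[1+\eta+\frac{1-\eta}{N}+\frac{\gamma\Gamma_r}{2N\Omega^2}\Big]^{-1}. \tag{7}
$$

For large $N$, dephasing thus moves $Q\simeq-1/(1+\eta)$ from $-\frac12$ towards $-1$. The $N-1$ non-symmetric states share the population $P-q$ equally, so $S(\rho)=(P-q)\ln N+O(1)$, while $S(\rho_{\rm cl})=P\ln N+O(1)$. Therefore $\mathcal C/S(\rho_{\rm cl})\to\eta$ as $N\to\infty$.

Our first result is that no ensemble exceeds this ratio. For every $N$, every $\tau$ and every Hamiltonian, not only that of Eq. (1),

$$
\boxed{\;\mathcal C(\bar\rho)\le\overline{\mathcal C(\rho)}\le\eta\,S(\bar\rho_{\rm cl})\le\eta Nh(f),\;} \tag{8}
$$

where $h(f)=-f\ln f-(1-f)\ln(1-f)$. By Eq. (7), the steady-state coefficient $\eta$ cannot be lowered.

To prove Eq. (8), we compare the entropy removed by decay with that produced by dephasing. The argument works for any initial state, and by continuity we may take it to have full rank. Then $\rho(t)$ has full rank at all finite times, and $S$ is differentiable.

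Decay obeys

$$
S(e^{t\mathcal L_r}\rho)\ge e^{-\Gamma_rt}S(\rho). \tag{9}
$$

This is known for bosonic loss [20], and it has a short proof here. Map each atom isometrically onto $m$ atoms, sending $|g\rangle$ to their ground state and $|r\rangle$ to their symmetric singly excited state. This yields $m$ replicas of the ensemble in a permutation-invariant state. Up to an isometry, the reduced state of any $k$ replicas is $e^{t\mathcal L_r}\rho$ with $e^{-\Gamma_rt}=k/m$.

The entropy $S_k$ of $k$ replicas satisfies $S_{k+1}+S_{k-1}\le2S_k$ by strong subadditivity. Since $S_0=0$ and $S_m=S(\rho)$, we get $S_k\ge(k/m)S(\rho)$, and Eq. (9) follows by continuity. Decay therefore contributes at least $-\Gamma_rS$ to $\partial_tS$.

For dephasing, let $\mathcal E_j\rho=\frac12(\rho+Z_j\rho Z_j)$ and write $\rho=\rho_0+\delta$ with $\rho_0=\mathcal E_j\rho$. The function $\phi(x)=S(\rho_0)-S(\rho_0+x\delta)$ is even on $[-1,1]$, because conjugation by $Z_j$ reverses the sign of $\delta$. Also $\phi(1)=S(\rho\|\mathcal E_j\rho)$, and

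$$
\phi''(x)=\int_0^\infty dv\,\mathrm{tr}\Big\{\big[\delta(\rho_0+x\delta+v)^{-1}\big]^2\Big\}
=\int_0^\infty dv\sum_i\frac{\beta_i^2}{(1+x\beta_i)^2}, \tag{10}
$$

where $\beta_i\in(-1,1)$ are the eigenvalues of $(\rho_0+v)^{-1/2}\delta(\rho_0+v)^{-1/2}$.

Thus $\phi''$ is convex and even, hence nondecreasing on $[0,1]$. As $\phi'(0)=0$, this gives $\phi'(x)\le x\phi'(1)$ on that interval, and so $\phi'(1)\ge2\phi(1)$. Dephasing of atom $j$ damps $\delta$ at rate $2\Gamma_z$. Its contribution to $\partial_tS$ is therefore $2\Gamma_z\phi'(1)\ge4\Gamma_zS(\rho\|\mathcal E_j\rho)$.

Dephasing the atoms one after another gives $\mathcal C(\rho)=\sum_jS(\mathcal E_{<j}\rho\|\mathcal E_j\mathcal E_{<j}\rho)$, with $\mathcal E_{<j}=\prod_{k<j}\mathcal E_k$. The maps $\mathcal E_k$ commute and cannot increase relative entropy. With $\mathcal E_{\ne j}=\prod_{k\ne j}\mathcal E_k$, it follows that

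$$
\sum_j\mathcal C(\mathcal E_{\ne j}\rho)\le\mathcal C(\rho)\le\sum_jS(\rho\|\mathcal E_j\rho). \tag{11}
$$

The same decomposition is used in Ref. [21] to prove a size-independent contraction of coherence under pure dephasing.

The Hamiltonian does not contribute to $\partial_tS$, so altogether

$$
\partial_tS\ge4\Gamma_z\,\mathcal C-\Gamma_rS. \tag{12}
$$

Averaging, and using $\overline{\partial_tS}=[\overline S-S(0)]/\tau\le\overline S/\tau$, we find $4\Gamma_z\overline{\mathcal C}\le\kappa\overline S$. By Eq. (6) this means $\overline{\mathcal C}\le\eta\,\overline{S(\rho_{\rm cl})}$. Convexity of $\mathcal C$, together with concavity and subadditivity of $S$, now gives Eq. (8). For $\tau=\infty$, we take the steady state as the initial state and pass to the limit. This completes the proof.

By Pinsker's inequality, the trace distance $D_\rho=\frac12\mathrm{tr}|\bar\rho-\bar\rho_{\rm cl}|$ obeys

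$$
D_\rho\le\sqrt{\eta Nh(f)/2}. \tag{13}
$$

The rates of Ref. [5], $\Gamma_r=0.075\,\Omega$ and $\Gamma_z=0.3\,\Omega$, give $\eta=1/17$ in the steady state. For $N=12,21,37$, with the values $\langle n_R\rangle\simeq1,1.5,2.5$ reported there, the right side of Eq. (13) is about $0.3,0.4,0.5$. The simulations of Ref. [5] gave $D_\rho\simeq0.2$–$0.3$ for systems of these sizes. Equation (8) shows that the coherent share of the entropy stays below 6% however large the ensemble is.

We next use Eq. (8) to bound the polarization through which the field excites the atoms. Let $\alpha$ run over the configurations of all atoms except $j$, and define

$$
\chi=\frac1N\sum_{j,\alpha}\big|\langle r_j,\alpha|\bar\rho|g_j,\alpha\rangle\big|,\qquad W=\frac{w}{\sqrt f}. \tag{14}
$$

Here $W$ is the linewidth enhanced by the square root of the number of atoms per excitation. We claim that

$$
\chi^2\le\tfrac32\,\eta f(1-f),\qquad\text{and hence}\qquad\chi\le\sqrt3\,\Omega/W. \tag{15}
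$$

To see this, write $\mathcal E_{\ne j}\bar\rho=\sum_\alpha\pi_{j\alpha}\,\varrho_{j\alpha}\otimes|\alpha\rangle\langle\alpha|$, with probabilities $\pi_{j\alpha}$ and one-atom states $\varrho_{j\alpha}$. Its coherence is $\sum_\alpha\pi_{j\alpha}\mathcal C(\varrho_{j\alpha})$. A phase rotation, which preserves $\mathcal C$, makes the off-diagonal element of each $\varrho_{j\alpha}$ nonnegative. Averaging the rotated states with weights $\pi_{j\alpha}/N$ gives a state $\varrho$ with population $f$ and off-diagonal element $\chi$. Convexity and Eqs. (11) and (8) imply $\mathcal C(\varrho)\le\eta h(f)$.

The entropy $s(y)$ of an atom whose Bloch vector has squared length $y$ satisfies

$$
s(y)=\sum_{k\ge1}\frac{1-y^k}{2k(2k-1)},\qquad
(1-y)|s'(y)|=\sum_{k\ge1}\frac{1-y^k}{4k^2-1}\ge\tfrac23s(y). \tag{16}
$$

Put $y=(1-2f)^2$, so that $s(y)=h(f)$. Since $s$ is concave and decreasing,

$$
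\mathcal C(\varrho)=s(y)-s(y+4\chi^2)\ge4\chi^2|s'(y)|\ge\frac{2\chi^2h(f)}{3f(1-f)}.
$$

This proves Eq. (15), the case $f=1$ being trivial.

The polarization is tied to the interaction energy by two sum rules. Let $c=N^{-1}\sum_j\langle\sigma_j\rangle$, and let $\Delta_R=2\langle V\rangle/\langle n_R\rangle$ be the mean level shift of an excited atom. Equation (4) with $O=n_R$ and $O=H$ gives

$$
\kappa f=2\Omega\,\mathrm{Im}\,c,\qquad
(2\Gamma_r+1/\tau)f\Delta_R=4\Omega(\gamma_{rg}+1/\tau)\,\mathrm{Re}\,c. \tag{17}
$$

An energy balance of this kind was used for other dissipative Ising models in Ref. [22]. Now $|c|\le\chi$, $2\Gamma_r+1/\tau\ge\kappa$, $\gamma_{rg}+1/\tau\le2\gamma$ and $\kappa f=4\Omega^2\gamma/W^2$. Equation (15) then yields

$$
f\le\frac{3w^2}{4\gamma^2},\qquad\Delta_R\le2\sqrt3\,W. \tag{18}
$$

In the steady state these two bounds can be sharpened to

$$
f\le\frac12\,\frac{w^2}{w^2+\gamma^2+\Delta_R^2}. \tag{19}
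$$

The right side is the excitation probability of a single atom detuned by $\Delta_R$. The familiar Lorentzian, evaluated at the true mean shift of the excited atoms, is thus an exact upper bound for the many-body system. It is an equality for $V=0$.

To prove it, start from the steady state $\rho$ and let only the relaxations act, $\rho_t=e^{t(\mathcal L_r+\mathcal L_z)}\rho$. Stationarity implies $\rho_t=e^{iHt}\rho e^{-iHt}+O(t^2)$, so $S(\rho_t)-S(\rho)=o(t)$ by the Fannes inequality. Let $\varrho_t$ be the average of the $N$ one-atom reduced states of $\rho_t$. All atoms relax through the same channel, so

$$
NS(\varrho_t)-S(\rho_t)=S(\rho_t\|\varrho_t^{\otimes N})
$$

cannot increase. Hence $S(\varrho_t)-S(\varrho_0)\le o(t)$.

Since $s'\le-\frac12$, the squared Bloch length $(1-2f)^2+4|c|^2$ of $\varrho_t$ cannot have a negative derivative at $t=0$. That derivative is $4\Gamma_rf(1-2f)-8\gamma|c|^2$, so

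$$
|c|^2\le\eta f(1-2f). \tag{20}
$$

This extends the one-atom ellipsoid of stabilizable states [15] to interacting atoms. For $\tau=\infty$, Eq. (17) reads $c=\eta f(\Delta_R+i\gamma)/\Omega$, and substitution gives Eq. (19).

We now show that the blockade cannot suppress the excitation much further. The quantity

$$
K(E)=\max_j\sum_{k\ne j}u_{jk},\qquad u_{jk}=\min(1,\Delta_{jk}/E),
$$

counts the atoms in a blockade volume defined by a linewidth $E$. For any geometry and any $\tau$, we claim that

$$
f\,\Big[1+K(W/2)+\frac{4\gamma^2}{w^2}\Big]\ge\frac1{30}. \tag{21}
$$

The reason is that the field polarizes every unblocked atom, while Eq. (15) limits the total polarization.

To select the unblocked atoms, set $E=W/2$ and $K=K(E)$, and introduce $\Pi_j=\prod_{k\ne j}(1-u_{jk}n_k)$. Let $\Pi_{jk}$ be the same product without the factor $k$, and let $\Delta_j=\sum_{k\ne j}\Delta_{jk}n_k$. Equation (4) with $O=\Pi_j\sigma_j$ is the identity

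$$
i\Omega\langle\Pi_j(1-2n_j)\rangle=\langle F_j\sigma_j\rangle
+i\Omega\sum_{k\ne j}u_{jk}\langle\Pi_{jk}(\sigma_k^\dagger-\sigma_k)\sigma_j\rangle, \tag{22}
$$

where

$$
F_j=(\gamma_{rg}+1/\tau+i\Delta_j)\Pi_j-\Gamma_r\sum_{k\ne j}u_{jk}n_k\Pi_{jk}.
$$

We divide Eq. (22) by $i\Omega$, average over $j$, and estimate the four terms.

(i) We have $\Pi_j(1-2n_j)\ge1-\sum_ku_{jk}n_k-2n_j$. The left side is therefore at least $1-(K+2)f$.

(ii) The operator $F_j$ is diagonal and does not involve atom $j$. In each configuration, $\sum_ku_{jk}n_k\Pi_{jk}$ lies in $[0,1]$, being the probability that exactly one of a set of independent events occurs. Hence $|\mathrm{Re}\,F_j|\le\max(\gamma_{rg}+1/\tau,\Gamma_r)\le2\gamma$. If $\Pi_j\neq0$, every excited atom $k\neq j$ has $u_{jk}=\Delta_{jk}/E$. Thus $\Pi_j\le e^{-\Delta_j/E}$ and $|\mathrm{Im}\,F_j|\le E/e$. The term with $F_j$ has modulus at most $(2\gamma+E/e)\chi/\Omega$.

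(iii) By the Cauchy–Schwarz inequality, $|\langle\Pi_{jk}\sigma_k^\dagger\sigma_j\rangle|\le\frac12\langle n_j+n_k\rangle$. These terms contribute at most $Kf$.

(iv) Likewise $|\langle\Pi_{jk}\sigma_k\sigma_j\rangle|\le\langle n_jn_k\rangle^{1/2}$. Applying the Cauchy–Schwarz inequality to the double sum and using $u_{jk}\le\Delta_{jk}/E$, we get

$$
\frac1N\sum_{j\ne k}u_{jk}\langle n_jn_k\rangle^{1/2}
\le\Big[\frac KN\sum_{j\ne k}u_{jk}\langle n_jn_k\rangle\Big]^{1/2}
\le\Big[\frac{Kf\Delta_R}{E}\Big]^{1/2}.
$$

Let $z^2$ denote the left side of Eq. (21), with $z>0$. Collecting (i)–(iv) and inserting Eqs. (15) and (18), we obtain

$$
1-\frac{\sqrt3}{2e}\le2(1+K)f+\big(4\sqrt3\,Kf\big)^{1/2}+\frac{2\sqrt3\,\gamma}{W}
\le2z^2+\big(3+4\sqrt3\big)^{1/2}z. \tag{23}
$$

The first expression exceeds $0.68$, while the last is below $0.65$ for $z^2\le1/30$. This proves Eq. (21).

We now specialize to the potential $\Delta_{jk}=C_p/|\mathbf x_j-\mathbf x_k|^p$ in $D$ dimensions, with $C_p>0$ and $p>D$. Suppose the atoms are at least a distance $a$ apart and fit into a cube of volume $bNa^D$. This covers the lattice disks of Ref. [5] as well as partially filled lattices. Put $U=C_p/a^p$. Our second main result is

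$$
\boxed{\;A_-f_*\le f\le A_+f_*,\qquad
f_*=\min\Big\{1,\ \frac{w^2}{\gamma^2},\ \max\Big[\frac1N,\Big(\frac wU\Big)^{\nu}\Big]\Big\},\qquad
\nu=\frac{2D}{D+2p}.\;} \tag{24}
$$

The positive constants $A_\pm$ depend only on $D$, $p$ and $b$. They are independent of $N$, $\Omega$, $U$, $\Gamma_r$, $\Gamma_z$ and $\tau$. The four entries of $f_*$ describe saturation, weak excitation, a fully blockaded sample and an extended blockaded gas.

For the lower bound, note that at most $(3r/a)^D$ other atoms lie within a distance $r$ of any atom. Therefore

$$
K(E)=\max_j\int_0^1dx\,\#\{k:\Delta_{jk}>xE\}\le\frac{3^Dp}{p-D}\Big(\frac UE\Big)^{D/p}, \tag{25}
$$

and also $K<N$. One of the three terms on the left of Eq. (21) is at least $1/90$. If it is the first, then $f\ge1/90$. If it is the third, then $f\ge w^2/(360\gamma^2)$. If it is the second, then $f\ge1/(90N)$, and Eq. (25) with $E=w/(2\sqrt f)$ also gives $f\ge\mathrm{const}\times(w/U)^\nu$. In each case $f\ge A_-f_*$.

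For the upper bound, divide the cube into $M=m^D$ equal cells. Let $n^{(\lambda)}$ be the number of excitations in cell $\lambda$, and let $\mu=\langle n_R\rangle/M$. Define the local Mandel parameter

$$
Q_M=\frac{\sum_\lambda\mathrm{Var}\,n^{(\lambda)}}{\langle n_R\rangle}-1,
$$

which reduces to $Q$ for $M=1$. A cell has diameter $\ell=\sqrt D\,a\,(b\mu/f)^{1/D}$. Keeping only the interactions inside the cells gives $\sum_\lambda\langle n^{(\lambda)}(n^{(\lambda)}-1)\rangle\le\langle n_R\rangle\Delta_R\,\ell^p/C_p$. In addition, $\sum_\lambda\langle n^{(\lambda)}\rangle^2\ge\mu\langle n_R\rangle$. With Eq. (18) and $1/\nu=\frac12+p/D$, we find

$$
-1\le Q_M\le-\mu+2\sqrt3\,D^{p/2}(b\mu)^{p/D}\,\frac{w}{Uf^{1/\nu}}. \tag{26}
$$

If $\langle n_R\rangle<2$, then $f<2/N$. Otherwise choose $m=\lfloor(\langle n_R\rangle/2)^{1/D}\rfloor$, so that $2\le\mu\le2^{D+1}$. The last term of Eq. (26) must then be at least 1, which gives $f\le\mathrm{const}\times(w/U)^\nu$. Together with $f\le1$ and Eq. (18), this completes the proof of Eq. (24).

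The same inequalities show that classical correlations survive the loss of coherence. In the blockade regime, defined by $(w/U)^\nu\le\min(1,w^2/\gamma^2)$, we have $f\ge A_-(w/U)^\nu$. Equation (26) becomes

$$
Q_M\le-\mu+A\mu^{p/D}, \tag{27}
$$

where $A$ again depends only on $D$, $p$ and $b$. Since $p>D$, it follows that $Q_M\le-\mu/2$ whenever $\mu$ is below a fixed constant, however many atoms a cell contains. Independent atoms, each excited with probability $f$, would instead give $Q_M=-f$, which vanishes in the dense limit.

Similarly, let $\xi=af^{-1/D}$ be the typical spacing of the excitations. In the blockade regime, the mean number of other excitations within a distance $r$ of an excitation is at most $\Delta_Rr^p/C_p\le\mathrm{const}\times(r/\xi)^p$. For independent atoms it would be of order $(r/\xi)^D$.

Equation (24) also describes the approach to the steady state. For a sample in the blockade regime with $N\ge(U/w)^\nu$, it reads

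$$
f\asymp\left[\frac{\Omega^2}{U^2}\left(1+\frac{4\Gamma_z\tau}{1+\Gamma_r\tau}\right)\right]^{D/(D+2p)}, \tag{28}
$$

where $\asymp$ denotes equality up to constant factors.

For $\Gamma_r\ll\Gamma_z$ there are three stages. At $\tau\ll1/\Gamma_z$ we obtain the coherent law of Ref. [10]. Its exponent for vdW interactions in three dimensions is $\nu=2/5$, as observed in Ref. [3]. At $1/\Gamma_z\ll\tau\ll1/\Gamma_r$ we obtain the growth law $f\propto\tau^{D/(D+2p)}$ of Ref. [9], now without the condition $\Gamma_z\gg\Omega$ under which it was proposed. At $\tau\gg1/\Gamma_r$ the density saturates.

The two relaxation rates therefore set two separate time scales. The coherent share $\eta$ in Eq. (8) is small once $\tau\gg1/(4\Gamma_z)$, but the density needs a time of order $1/\Gamma_r$ to become comparable to its final value. For the parameters of Ref. [5] these times are $1.6\,\mu$s and $25\,\mu$s, consistent with the fast initial approach and slow final equilibration found there.

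In the two-dimensional steady state with $p=6$, let $d_b=(C_6/w)^{1/6}$ be the usual blockade distance and $N_b=(d_b/a)^2$. By Eq. (28), an area $d_b^2$ holds of order $N_b^{1/7}$ excitations. The slow increase of $\langle n_R\rangle$ with density seen in Ref. [5] thus never stops.

In summary, we have proved that decay and dephasing limit the coherence of a driven ensemble to the optimal fraction $\eta$ of its configurational entropy, for any size, geometry and driving strength. Combined with exact sum rules, this limit fixes the excitation density up to constants in all regimes. In the blockade regime it also forces locally sub-Poissonian statistics.

Several questions remain open. The constants $A_\pm$ given by our proof are orders of magnitude apart, so Eq. (24) fixes exponents and crossovers but not prefactors. Equation (27) concerns cells smaller than the spacing of the excitations, and it does not yield the value $Q\simeq-0.8$ found in Ref. [5] for whole samples with several excitations. Our finite-time results concern the average (3) and do not bound the mixing time of the full distribution of configurations. Finally, we have assumed independent dephasing of the atoms, as in Ref. [5], so noise common to all atoms is not covered.

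---

[1] M. Saffman, T. G. Walker, and K. Mølmer, Rev. Mod. Phys. **82**, 2313 (2010).

[2] M. D. Lukin *et al.*, Phys. Rev. Lett. **87**, 037901 (2001).

[3] R. Heidemann *et al.*, Phys. Rev. Lett. **99**, 163601 (2007).

[4] P. Schauß *et al.*, Nature **491**, 87 (2012).

[5] D. Petrosyan, *Dynamics and equilibration of Rydberg excitations in dissipative atomic ensembles*, J. Phys. B **46**, 141001 (2013).

[6] D. W. Schönleber, M. Gärttner, and J. Evers, arXiv:1401.7260.

[7] C. Ates, T. Pohl, T. Pattard, and J. M. Rost, Phys. Rev. A **76**, 013413 (2007).

[8] D. Petrosyan, M. Höning, and M. Fleischhauer, Phys. Rev. A **87**, 053414 (2013).

[9] I. Lesanovsky and J. P. Garrahan, Phys. Rev. Lett. **111**, 215305 (2013).

[10] H. Weimer, R. Löw, T. Pfau, and H. P. Büchler, Phys. Rev. Lett. **101**, 250601 (2008); R. Löw *et al.*, Phys. Rev. A **80**, 033422 (2009).

[11] E. Levi, R. Gutiérrez, and I. Lesanovsky, arXiv:1602.01314.

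[12] H. Weimer, arXiv:1501.07284; J. Kazemi and H. Weimer, arXiv:2209.00039.

[13] V. Noel and I. Lesanovsky, arXiv:2604.10538.

[14] D. Roberts and A. A. Clerk, arXiv:2307.06946.

[15] S. Sauer, C. Gneiting, and A. Buchleitner, Phys. Rev. Lett. **111**, 030405 (2013).

[16] M. Xu and L. Pan, arXiv:2611.02095; Y. Liu and M. Xu, arXiv:2612.01765.

[17] T. Baumgratz, M. Cramer, and M. B. Plenio, Phys. Rev. Lett. **113**, 140401 (2014).

[18] J. Watrous, *The Theory of Quantum Information* (Cambridge University Press, 2018), Chap. 5.

[19] J. Honer, R. Löw, H. Weimer, T. Pfau, and H. P. Büchler, Phys. Rev. Lett. **107**, 093601 (2011).

[20] R. König and G. Smith, IEEE Trans. Inf. Theory **60**, 1536 (2014); N. Lupu-Gladstein, A. Hertz, K. Heshami, and A. Z. Goldberg, arXiv:2411.03423.

[21] M. M. Wilde, arXiv:2609.23298.

[22] M. Ali, N. A. Kamar, A. Seif, and M. Maghrebi, arXiv:2405.20518.
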